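\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\Par}{\mathcal P}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A short proof of the discreteness of minimizers\\ for mildly repulsive potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carrillo, Figalli and Patacchini proved that, for a mildly repulsive potential, local minimizers of the interaction energy have discrete support and global minimizers have finite support. We give a short, self-contained proof. Both statements come from one inequality between three points of the support: the first by passing to the limit in a difference quotient, the second by setting a parameter equal to one.
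\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

To a \emph{potential} $W\colon\Rn\to\R$ one associates the \emph{interaction energy}
\begin{equation}\label{eq:energy}
  E(\mu)=\frac12\int_{\Rn}\int_{\Rn}W(u-v)\,d\mu(u)\,d\mu(v),
\end{equation}
where $\mu$ ranges over the set $\Par(\Rn)$ of Borel probability measures. Its minimizers model equilibria of large groups of particles, and their shape depends on how strongly nearby particles repel each other. When the repulsion is of order $-|x|^\alpha$ with $\alpha>2$, mass gathers into atoms. Bj\"orck \cite{Bj} showed this for the pure power on a compact set. For repulsive-attractive potentials, Balagu\'e, Carrillo, Laurent and Raoul \cite{BCLR} ruled out smooth components of positive dimension, and Carrillo, Figalli and Patacchini \cite{CFP} ruled out accumulation points altogether.

The purpose of this note is to simplify the proof of the latter result, under the same hypotheses. Thus $W(x)=w(|x|)$ is a radial function of class $C^2$ such that, for some $R>0$,
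\begin{equation}\label{eq:sign}
  w(0)=0,\qquad w<0\ \text{ on }(0,R),\qquad w\ge0\ \text{ on }[R,\infty),
\end{equation}
and $W$ is \emph{mildly repulsive}:
\begin{equation}\label{eq:mild}
  \lim_{r\to0}r^{1-\alpha}w'(r)=-C\qquad\text{for some $\alpha>2$ and $C>0$.}
\end{equation}
Integration gives $w(r)=O(r^\alpha)$, so that
\begin{equation}\label{eq:used}
  w(r)=o(r^2)\ \text{ as }r\to0,\qquad w'(r)\ne0\ \text{ for all small }r>0.
\end{equation}
We use \eqref{eq:mild} only through \eqref{eq:used}.

Local minimality is measured with the \emph{$\infty$-Wasserstein distance}
\[
  d_\infty(\mu,\rho)=\inf_{\pi}\ \sup_{(u,v)\in\supp\pi}|u-v|,
\]
the infimum being over all couplings $\pi$ of $\mu$ and $\rho$. We call $\mu\in\Par(\Rn)$ a \emph{$d_\infty$-local minimizer}, with \emph{radius} $\e\in(0,\infty]$, if $E(\mu)\le E(\rho)$ whenever $\rho\in\Par(\Rn)$ and $d_\infty(\mu,\rho)<\e$. A \emph{global minimizer} minimizes $E$ over all of $\Par(\Rn)$, and so is a local one with $\e=\infty$.

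\begin{theorem}[{\cite[Theorem 1.1]{CFP}}]\label{thm:main}
The support of a $d_\infty$-local minimizer of $E$ with finite energy has only isolated points. The support of a global minimizer is a finite set.
\end{theorem}

The proof in \cite{CFP} starts from the Euler--Lagrange conditions of \cite{BCLR} and deduces that $E$ is nonnegative on signed measures of zero mass carried by a small piece of $\supp\mu$. Testing on three atoms and optimizing their weights gives a triangle inequality for $\sqrt{-W}$. (See \cite{LRW} for a related finiteness theorem about snowflake metrics.) That inequality is then rescaled, and the shape of the region it excludes from the support is analyzed. The delicate case is that of a triangle with one side much shorter than the others, where the rescaled inequality degenerates into an equality. To reach it, one controls gradients along the rescaling and fits double cones of uniform opening into the excluded regions. Vlasiuk \cite{V} considers Riemannian manifolds, with an asymptotic hypothesis on $w$ instead of $w'$, a setting that we do not address. He shortens the first step, and then also proceeds through the square-root inequality, the geometry of thin triangles and a rescaling.

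Our proof needs no Euler--Lagrange conditions, optimization of weights, rescaling or excluded regions. We keep one atom fixed and let the other two collide, with weights of the order of their inverse distance. They form a dipole whose own energy vanishes, because $w(r)=o(r^2)$. Its interaction with the fixed atom does not vanish, because $w'\neq0$. The total energy is then a nonconstant affine function of the strength of the dipole, and so it cannot stay nonnegative.

Several ingredients are borrowed. Positivity of the energy on the support of a minimizer is a standard principle, see \cite{Bj} and \cite[Lemma 2.22]{BMV}, and Lemma~\ref{lem:three} below is the three-atom case of \cite[Lemma 2.4 and Remark 2.5]{CFP}. We prove it in full, using the two opposite perturbations of \cite{V} and the approximation of atoms of \cite{CFP}. The choice of a limiting direction at an accumulation point is also from \cite{CFP}. The dipole argument is an instance of the classical fact that a null vector of a nonnegative quadratic form lies in its kernel; limits of divided differences at an accumulation point are used by Park \cite{P}, for analytic kernels on curves. Our contribution is the direct deduction of both parts of Theorem~\ref{thm:main} from the lemma.

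Section~\ref{sec:prelim} contains the three-point inequality, and Section~\ref{sec:proof} the proof of the theorem.

\section{Preliminary results}\label{sec:prelim}

Minimality enters through the following inequality.

\begin{lemma}\label{lem:three}
Let $\mu$ be a $d_\infty$-local minimizer with radius $\e\in(0,\infty]$ and $E(\mu)<\infty$. If $x,y,z\in\supp\mu$ are at mutual distances less than $\e$, then
\begin{equation}\label{eq:three}
  s\,W(y-x)\ \ge\ (1+s)\,W(y-z)+s(1+s)\,W(x-z)\qquad\text{for all }s\in\R.
\end{equation}
\end{lemma}

\begin{proof}
Since $W$ is bounded below and $E(\mu)<\infty$, the function $W(u-v)$ is $\mu\otimes\mu$-integrable. Hence \eqref{eq:energy} defines a finite quadratic form on the signed measures that have bounded density with respect to $\mu$.

Let $\eta>0$ be so small that $A:=B(x,\eta)\cup B(y,\eta)\cup B(z,\eta)$ has diameter less than $\e$. For $p\in\supp\mu$ write $\mu_p^\eta:=\mu|_{B(p,\eta)}/\mu(B(p,\eta))$, and set
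\[
  \nu_\eta:=s\,\mu_x^\eta+\mu_y^\eta-(1+s)\,\mu_z^\eta .
\]
This measure has zero mass and bounded density with respect to $\mu$. So, for small $t>0$, both $\mu_\pm:=\mu\pm t\nu_\eta$ are probability measures, and they agree with $\mu$ outside $A$. Coupling $\mu$ to $\mu_\pm$ by the identity outside $A$ and by $\mu|_A\otimes\mu_\pm|_A/\mu(A)$ inside $A$, we see that $d_\infty(\mu,\mu_\pm)\le\diam A<\e$. Therefore
\[
  0\le E(\mu_+)+E(\mu_-)-2E(\mu)=2t^2E(\nu_\eta).
\]
As $W$ is continuous and even, with $W(0)=0$, it follows that
\[
  0\le\lim_{\eta\to0}E(\nu_\eta)=s\,W(y-x)-(1+s)\,W(y-z)-s(1+s)\,W(x-z).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsubsection*{Step 1.- Local minimizers}
Let $\mu$ be a $d_\infty$-local minimizer with radius $\e$ and finite energy. Suppose that some point of $\supp\mu$ is not isolated; after a translation, it is the origin. By compactness of the unit sphere, there are points $x_k\in\supp\mu$ and a unit vector $e$ such that
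\[
  0<|x_k|<\e/2,\qquad x_k\to0,\qquad x_k/|x_k|\to e .
\]
Fix a term $y$ of this sequence, far enough along that $y\cdot e>0$ and, by \eqref{eq:used}, $w'(|y|)\ne0$. Then
\[
  \nabla W(y)\cdot e=w'(|y|)\,\frac{y\cdot e}{|y|}\ne0 .
\]
Given $\lambda\in\R$, inequality \eqref{eq:three} with $x=x_k$, $z=0$ and $s=\lambda/|x_k|$ reads
\[
  \lambda\,\frac{W(y-x_k)-W(y)}{|x_k|}\ \ge\ W(y)+\lambda\big(\lambda+|x_k|\big)\frac{W(x_k)}{|x_k|^2}.
\]
Let $k\to\infty$. The last term tends to zero by \eqref{eq:used}, and we are left with
\[
  -\lambda\,\nabla W(y)\cdot e\ \ge\ W(y)\qquad\text{for all }\lambda\in\R .
\]
This is impossible, since $\nabla W(y)\cdot e\neq0$.

\subsubsection*{Step 2.- Global minimizers}
Let $\mu$ be a global minimizer. For $0<|v|<R$ we have
\[
  E(\mu)\le E\big(\tfrac12\delta_0+\tfrac12\delta_v\big)=\tfrac14W(v)<0,
\]
so we can fix $x,y\in\supp\mu$ with $W(y-x)<0$. For every $z\in\supp\mu$, Lemma~\ref{lem:three} with $\e=\infty$ and $s=1$ gives
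\[
  2W(y-z)+2W(x-z)\le W(y-x)<0 .
\]
By \eqref{eq:sign}, this forces $z\in B(x,R)\cup B(y,R)$. Thus the closed set $\supp\mu$ is compact. Its points are isolated by Step 1, so it is finite. \qed

\begin{remark}
The $C^2$ regularity and the exponent $\alpha$ played no role. Step 1 applies to every continuous radial potential that is bounded below and satisfies \eqref{eq:used}, where $w'(r)$ need only exist for small $r>0$. Step 2 requires \eqref{eq:sign} in addition. For instance, one may have $w(r)=r^2/\log r$ near the origin, which satisfies \eqref{eq:mild} for no $\alpha>2$.
\end{remark}

\begin{remark}
In \cite[Lemma 2.6]{CFP}, compactness of the support is deduced from the two-point inequality $W(x-y)\le0$. That inequality gives $|x-y|\le R$ when $w$ is strictly positive on $(R,\infty)$. Hypothesis \eqref{eq:sign} also allows $w$ to vanish there, and the third point in Step 2 covers this case.
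\end{remark}

\end{document}
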